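\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setenumerate{label=(\roman*)}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lr}[1]{\mathcal{L}_r(#1)}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
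\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\val}{val}

\title[No effective Gelfand--Naimark theorem]{There is no effective
Gelfand--Naimark theorem for Banach lattice algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mu\~noz-Lahoz recently showed that some Banach lattice algebras cannot
be represented as regular operators on a Dedekind complete vector
lattice. This raises the problem of describing those that can. We prove
that no effective description exists. Every recursively enumerable list
of first-order axioms that holds in all lattice algebras of matrices
also holds in some non-representable Banach lattice algebra, which can
be taken finite-dimensional and nilpotent. Among finite-dimensional
algebras with rational structure constants, neither the representable
nor the non-representable ones can be enumerated by an algorithm. The
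proof relates representations on arbitrary Dedekind complete vector
lattices to colourings of products of two finite sets, and then applies
the theorem $\mathrm{MIP}^*=\mathrm{RE}$ and the undecidability of the
domino problem.
\end{abstract}

\maketitle

\section{Introduction}

A.\ W.\ Wickstead asked in \cite[Question 5.3]{Wq} and \cite[Problem
2]{Wo} whether Banach lattice algebras have a Gelfand--Naimark theorem:
does each of them embed, as a lattice and as an algebra, in the space
$\Lr X$ of regular operators on a Dedekind complete vector lattice $X$?
Following Wickstead's study of the two-dimensional case \cite{Wt},
Mu\~noz-Lahoz \cite{ML} found counterexamples. They come from an
integrality theorem: if a positive projection has constant diagonal, that
constant is $0$ or the reciprocal of an integer.

So the axioms of a Banach lattice algebra do not capture all the
properties of regular operators, and one would like to know what is
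missing. Two kinds of answer could be hoped for:
\begin{enumerate}
\item a list of further axioms, possibly infinite but generated by an
algorithm, that singles out the representable algebras;
\item a procedure that certifies the existence of a faithful
representation whenever there is one.
\end{enumerate}
The integrality theorem provides an infinite list of necessary
conditions of the first kind. The purpose of this paper is to prove that
\emph{neither kind of answer exists, even for finite-dimensional
algebras} (Theorem~\ref{thm:undec}). In particular, whatever effective
list of properties of matrices is added to the axioms, there will be
non-representable algebras satisfying all of them
(Corollary~\ref{cor:axioms}). Our algebras are nilpotent, so the
obstruction of \cite{ML}, which concerns idempotents, says nothing about
them.

Both statements follow from Theorem~\ref{thm:main}. To a pair
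$(\alpha,\beta)$ of finite probability distributions we attach a
finite-dimensional algebra $A(\alpha,\beta)$. If $\alpha$ and $\beta$ are
the local statistics of a colouring of a product of two finite sets, then
$A(\alpha,\beta)$ is an algebra of matrices. Conversely, if it has a
faithful representation on any Dedekind complete vector lattice, then
$(\alpha,\beta)$ is a limit of mixtures of such statistics. No norm on
$X$ and no order continuity of the operators is assumed. It is Dedekind
completeness that forces the approximation by finite products. We then
show that these statistics encode the value of a nonlocal game, and apply
the theorem $\mathrm{MIP}^*=\mathrm{RE}$ of Ji, Natarajan, Vidick, Wright
and Yuen \cite{MIP}, which also refuted the Connes embedding conjecture.
This rules out (i). The failure of (ii), and with it the undecidability
of representability, does not depend on \cite{MIP}.

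The closest precedents belong to other fields. Hirsch and Hodkinson
\cite{HH} used tilings to prove that representability of finite relation
algebras is undecidable, and our treatment of (ii) is in the same spirit.
Representable relation algebras do, however, have a recursive
axiomatization \cite{Ly}, so the failure of (i) has no counterpart there.
The idea of deriving non-axiomatizability from
$\mathrm{MIP}^*=\mathrm{RE}$ is due to Goldbring and Hart \cite{GH}; see
\cite{AGH} for $C^*$-algebras with the QWEP. Undecidability phenomena for
marginals of random fields on $\Z^2$ appear in \cite{Pi,GKLS}. We also
borrow two devices from cryptography: masking a table with shared random
data \cite{FKN}, and hiding a three-colouring by permuting its colours
\cite{GMW}.

\subsection{Preliminaries and notation}

We refer to \cite{AB} for vector lattices and positive operators. A
\emph{Banach lattice algebra} is a real Banach lattice with a
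submultiplicative associative product under which the positive cone is
closed. As in \cite{ML}, a \emph{representation} of $A$ is a lattice and
algebra homomorphism $\Phi\colon A\to\Lr X$, where $X$ is a Dedekind
complete vector lattice. We call $A$ \emph{representable} if it has an
injective representation. If $X$ is a Banach lattice, $\Lr X$ carries
the regular norm. We call $A$ \emph{matricial} if it has an isometric
representation on $\ell_\infty^d$ for some finite $d$. A \emph{Markov
operator} is a positive operator between spaces of bounded functions that
sends $\one$ to $\one$.

A Banach lattice algebra is \emph{rational} if it is $\R^d$ with the
coordinatewise order, its structure constants in the standard basis are
rational, and its norm is the maximum of finitely many seminorms
$x\mapsto\sum_l w_l|x_l|$ with rational $w_l\ge0$. We identify such an
algebra with the finite string that lists these data. Let $\fN$ be the
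set of rational Banach lattice algebras in which every product of seven
elements is zero. It is a decidable set of strings, by Tarski's decision
procedure for the real field \cite{Ta}. We abbreviate ``recursively
enumerable'' to r.e.

Let $\Sigma$ be a finite non-empty set, let $n\ge1$, and put
$N=\{0,\dots,n\}$. A probability measure on a power $Y^N$ is
\emph{balanced} if its $n+1$ marginals coincide. Denote by
$\cP=\cP(\Sigma,n)$ the rational polytope of pairs $(\alpha,\beta)$ of
balanced probability measures on $\Sigma^N$ having the same marginal.
This marginal will always be called $\pi$. We write
$\langle F,\alpha\rangle=\sum_sF(s)\alpha(s)$.

\begin{defn}
A \emph{finite model} consists of finite non-empty sets $I$ and $J$,
permutations $\sigma_0=\id,\sigma_1,\dots,\sigma_n$ of $I$, permutations
$\tau_0=\id,\tau_1,\dots,\tau_n$ of $J$, and a map
$\theta\colon I\times J\to\Sigma$. The \emph{row star} and the
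\emph{column star} at $(i,j)$ are the tuples
\[
(\theta(\sigma_ki,j))_{k\in N}\qquad\text{and}\qquad
(\theta(i,\tau_kj))_{k\in N}.
\]
The \emph{statistics} of the model are the laws $(\alpha,\beta)$ of these
two tuples when $(i,j)$ is uniformly distributed. Let $\cQ\subseteq\cP$
be the convex hull of the statistics of all finite models, and let
$\overline\cQ$ be its closure.
\end{defn}

\section{The main theorem}

Fix $(\alpha,\beta)\in\cP$. We define $A(\alpha,\beta)$ by giving a basis,
each element of which has a \emph{degree} $(l,m)$ with $0\le l<m\le6$.
Five degrees are special, and their basis elements are as follows.
\[
\begin{array}{c|c|c|c|c}
(1,2)&(4,5)&(1,5)&(2,5)&(1,4)\\ \hline
u_k&v_k&c_t&p_s&q_s\\
k\in N&k\in N&t\in\supp\pi&s\in\supp\alpha&s\in\supp\beta
\end{array}
\]
Every other degree $(l,m)$ has a single basis element $g_{lm}$. We also
put
\[
g_{15}=\sum_t\pi(t)c_t,\qquad g_{25}=\sum_s\alpha(s)p_s,\qquad
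g_{14}=\sum_s\beta(s)q_s.
\]
The product of basis elements of degrees $(l,m)$ and $(m',m'')$ is $0$ if
$m\ne m'$. If $m=m'$ it is $g_{lm''}$, with two exceptions:
\begin{equation}\label{eq:exc}
u_kp_s=c_{s_k},\qquad q_sv_k=c_{s_k}.
\end{equation}
Since $\alpha$ and $\beta$ have marginal $\pi$, we get
$u_kg_{25}=g_{14}v_k=g_{15}$. It follows that a product of three basis
elements of consecutive degrees, starting at $l$ and ending at $m$,
equals $g_{lm}$ under either bracketing. So the product is associative.

Order $A(\alpha,\beta)$ coordinatewise, and let
\[
\Big\|\sum_b\lambda_bb\Big\|=\max_l\sum_{m>l}\ \sum_{\deg b=(l,m)}|\lambda_b|.
\]
Each non-zero product of basis elements is a convex combination of basis
elements, so this norm is submultiplicative. Thus $A(\alpha,\beta)$ is a
Banach lattice algebra. It belongs to $\fN$ when $\alpha$ and $\beta$ are
rational.

\begin{thm}\label{thm:main}
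Let $(\alpha,\beta)\in\cP(\Sigma,n)$.
\begin{enumerate}
\item If $(\alpha,\beta)\in\cQ$, then $A(\alpha,\beta)$ is matricial.
\item If $A(\alpha,\beta)$ is representable, then
$(\alpha,\beta)\in\overline\cQ$.
\item Let $n=1$. Then $A(\alpha,\beta)$ is representable if and only if
there is a random map $\theta\colon\Z^2\to\Sigma$ such that, for all
$(i,j)$, the pair $(\theta(i,j),\theta(i+1,j))$ has law $\alpha$ and the
pair $(\theta(i,j),\theta(i,j+1))$ has law $\beta$. In that case it has
an isometric representation on an $L_\infty$-space.
\end{enumerate}
\end{thm}

The proof occupies the rest of the section. Our first lemma gives a
convenient supply of points of $\overline\cQ$.

\begin{lem}\label{lem:weighted}
Let $Y$ and $Z$ be measurable spaces, and let $\rho$ and $\lambda$ be
balanced probability measures on $Y^N$ and $Z^N$, with marginals $\rho_0$
and $\lambda_0$. Let $\theta\colon Y\times Z\to\Sigma$ be measurable.
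Let $\alpha'$ be the law of $(\theta(y_k,z))_k$ under
$\rho\otimes\lambda_0$, and let $\beta'$ be the law of
$(\theta(y,z_k))_k$ under $\rho_0\otimes\lambda$. Then
$(\alpha',\beta')\in\overline\cQ$. If $Y$ and $Z$ are finite and $\rho$
and $\lambda$ are rational, then $(\alpha',\beta')\in\cQ$.
\end{lem}
\begin{proof}
We begin with the last statement. Write $\rho$ as the uniform
distribution on a list of tuples $(y^i)_{i\in I}$, allowing repetitions.
As $\rho$ is balanced, there are permutations $\sigma_k$ of $I$, with
$\sigma_0=\id$, such that $y^i_k=y_0^{\sigma_ki}$. Choose
$(z^j)_{j\in J}$ and $\tau_k$ in the same way. The finite model
$(i,j)\mapsto\theta(y^i_0,z^j_0)$ has statistics $(\alpha',\beta')$.

In general, changing $\theta$ on a set of
$(\rho_0\otimes\lambda_0)$-measure $\delta$ changes $\alpha'$ and
$\beta'$ by at most $(n+1)\delta$ in total variation. We may therefore
assume that $\theta$ is constant on the rectangles of two finite
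partitions, and hence that $Y$ and $Z$ are finite. The balanced measures
then form rational polytopes, in which the rational points are dense.
\end{proof}

We now construct representations. The idea is to split each value
$\theta(i,j)$ into two random summands, one held by the row $i$ and the
other by the column $j$.

\begin{lem}\label{lem:construct}
Suppose that we are in one of the following situations.
\begin{enumerate}[(a)]
\item $I$ and $J$ are finite non-empty sets with permutations
$(\sigma_k)_{k\in N}$ and $(\tau_k)_{k\in N}$, where $\sigma_0$ and
$\tau_0$ are identities, and $\sigma_ki\ne\sigma_{k'}i$ and
$\tau_kj\ne\tau_{k'}j$ for all $i$, $j$ and $k\ne k'$.
\item $n=1$, $I=J=\Z$, and $\sigma_k=\tau_k$ is translation by $k$.
\end{enumerate}
Let $\theta\colon I\times J\to\Sigma$ be a random map whose row star has
law $\alpha$, and whose column star has law $\beta$, at every $(i,j)$.
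Then $A(\alpha,\beta)$ has an isometric representation on an
$L_\infty$-space, which is finite-dimensional in case \textup{(a)}.
\end{lem}
\begin{proof}
Identify $\Sigma$ with a cyclic group. Choose a finite set $C$ and a map
$\chi\colon J\to C$ such that, for each $j$, the elements
$\chi(\tau_kj)$, $k\in N$, are distinct. The identity will do in case
(a), and the parity in case (b). Let $R$ be uniformly distributed on
$\Sigma^{I\times C}$ and independent of $\theta$, and put
$S(i,j)=\theta(i,j)-R(i,\chi j)$. We will use the following fact.
\begin{enumerate}
\item[$(*)$] Let $I'\subseteq I$, and let $\chi$ be injective on
$J'\subseteq J$. Given $\theta$ and $R|_{I'\times C}$, the entries
$S(i,j)$ with $i\notin I'$ and $j\in J'$ are independent and uniform.
\end{enumerate}
This holds because those entries are shifted by distinct entries of $R$
lying outside $I'\times C$.

Let $\Omega_0$ and $\Omega_6$ be singletons, and let $\Omega_3$ be the set
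of values of $(R,S)$, equipped with the law of $(R,S)$. Give the sets
\[
\Omega_1=I\times\Sigma^C,\quad \Omega_2=I\times(\Sigma^C)^N,\quad
\Omega_4=J\times(\Sigma^I)^N,\quad \Omega_5=J\times\Sigma^I
\]
the product of counting measure and Haar probability. Put
$X_l=L_\infty(\Omega_l)$. Consider the following random points of these
four sets:
\begin{align*}
\xi_1(i)&=(i,R(i,\cdot)),& \xi_2(i)&=(i,(R(\sigma_ki,\cdot))_k),\\
\xi_4(j)&=(j,(S(\cdot,\tau_kj))_k),& \xi_5(j)&=(j,S(\cdot,j)).
\end{align*}
Their second components are Haar distributed; for $\xi_4$ and $\xi_5$
this is $(*)$ with $I'=\varnothing$.

For a bounded family in an $L_\infty$-space, indexed by $I$ or $J$, let
$\av$ denote its arithmetic mean in case (a). In case (b), let it be the
weak$^*$ limit of the means over $\{-d,\dots,d\}$ along a fixed free
ultrafilter. This operation is positive, is invariant under the
$\sigma_k$ or the $\tau_k$, and commutes with weak$^*$ continuous
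operators.

To each basis element of degree $(l,m)$ we assign a Markov operator
$X_m\to X_l$, denoted by the same letter. This determines $g_{l6}$. Put
$g_{03}f=\E f$, and
\begin{align*}
g_{0l}f&=\av_i\E f(\xi_l(i)),&
g_{l3}f(i,r)&=\E[f\mid\xi_l(i)=(i,r)]&&(l=1,2),\\
g_{0m}f&=\av_j\E f(\xi_m(j)),&
g_{3m}f&=\av_jf(\xi_m(j))&&(m=4,5).
\end{align*}
Put $g_{24}=g_{23}g_{34}$. Let $u_kf(i,r)$ be the average of
$f(\sigma_k^{-1}i,r_0,\dots,r_n)$ over all tuples with $r_k=r$, and let
$v_kf(j,w_0,\dots,w_n)=f(\tau_kj,w_k)$. Finally, with $\E_w$ denoting
Haar integration, let
\begin{align*}
c_tf(i,r)&=\av_j\E_w[f(j,w)\mid r(\chi j)+w(i)=t],\\
p_sf(i,(r_k)_k)&=\av_j\E_w[f(j,w)\mid
 r_k(\chi j)+w(\sigma_ki)=s_k\ \text{for all }k],\\
q_sf(i,r)&=\av_j\E_w[f(j,(w_k)_k)\mid
 r(\chi\tau_kj)+w_k(i)=s_k\ \text{for all }k].
\end{align*}

Let us verify the multiplication table. Products with $g_{m6}$ are
correct because all the operators are Markov. Conditioning on $\theta$,
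and using $(*)$ and the laws of the stars, we obtain
\[
g_{13}g_{35}=\sum_t\pi(t)c_t,\quad g_{23}g_{35}=\sum_s\alpha(s)p_s,\quad
g_{13}g_{34}=\sum_s\beta(s)q_s.
\]
The tower property of conditional expectations, and the weak$^*$
continuity of $\E$, give
\[
u_kg_{23}=g_{13},\quad g_{01}g_{13}=g_{02}g_{23}=g_{03},\quad
g_{03}g_{34}=g_{04},\quad g_{03}g_{35}=g_{05}.
\]
The invariance of $\av$ gives
\[
g_{01}u_k=g_{02},\qquad g_{34}v_k=g_{35},\qquad q_sv_k=c_{s_k}.
\]
In the formulas for $c_t$, $p_s$ and $q_s$, averaging over an entry of
$r$ or $r_k$ removes the corresponding condition on $w$. Hence
\[
u_kp_s=c_{s_k},\qquad g_{01}c_t=g_{02}p_s=g_{05},\qquad
g_{01}q_s=g_{04}.
\]
The four remaining products, $g_{02}g_{24}$, $u_kg_{24}$, $g_{24}v_k$
and $g_{04}v_k$, follow from these on substituting
$g_{24}=g_{23}g_{34}$ and $g_{04}=g_{03}g_{34}$.

Now regard the operators as blocks acting on the $\ell_\infty$-sum
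$X=X_0\oplus\dots\oplus X_6$. Operators of different degrees are
disjoint. The spaces $X_1$ and $X_2$ are atomic, and at each atom the
functionals defined by the $u_k$ are carried by pairwise disjoint sets.
So the $u_k$ are pairwise disjoint. The same argument applies to the
$c_t$, to the $p_s$, and to the $q_s$. For the $v_k$, partition
$\Omega_5$ into the finitely many sets $E$ on which $\chi j$ is
constant. Then $v_k\one_E\wedge v_{k'}\one_E=0$ for $k\ne k'$, and so
$(v_k\wedge v_{k'})\one=0$. We have thus obtained a representation
$\Phi$. It is isometric, because the regular norm of $\Phi(a)$ is
$\|\Phi(|a|)\one\|_\infty=\|a\|$.
\end{proof}

This already proves part (i) of Theorem~\ref{thm:main}. Indeed, let
$(\alpha,\beta)$ be a convex combination of the statistics of finitely
many models $(I_e,J_e,\sigma^e,\tau^e,\theta_e)$. Let $I$ be the group
$\prod_e\operatorname{Sym}(I_e)\times\Z/(n+1)$, and let $\sigma_k$ be left
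multiplication by $((\sigma_k^e)_e,k)$. Define $J$ and $\tau_k$
similarly. Choose $e$ at random according to the convex weights, choose
$(i_0,j_0)$ uniformly in $I_e\times J_e$, and put
$\theta(i,j)=\theta_e(i_e(i_0),j_e(j_0))$. Then
Lemma~\ref{lem:construct}(a) applies.

We turn to part (ii). By a \emph{mean} on a set we understand a finitely
additive probability defined on all its subsets. A Markov operator
$b\colon\ell_\infty(\Omega')\to\ell_\infty(\Omega)$ is the same thing as
a family of means $b(x,\cdot)$, $x\in\Omega$, on $\Omega'$.

\begin{lem}\label{lem:means}
Suppose that $A(\alpha,\beta)$ is representable. Then there are non-empty
sets $\Omega_0,\dots,\Omega_6$ and, for each basis element $b$ of degree
$(l,m)$, a Markov operator
$b\colon\ell_\infty(\Omega_m)\to\ell_\infty(\Omega_l)$, such that:
\begin{enumerate}
\item these operators obey the multiplication table in consecutive
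degrees;
\item for every degree $(l,m)$, every $x\in\Omega_l$ and every $\eps>0$,
there are pairwise disjoint sets $E_b\subseteq\Omega_m$, indexed by the
basis elements of that degree, with $b(x,E_b)\ge1-\eps$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Phi$ be a faithful representation on $X$. Choose $e_6\in X_+$ with
$\Phi(g_{06})e_6\ne0$, and put $e_l=\Phi(g_{l6})e_6$ for $l<6$. Then
$\Phi(b)e_m=e_l$ for every basis element $b$ of degree $(l,m)$. In
particular, no $e_l$ is zero. By Kakutani's theorem, the ideal generated
by $e_l$ is a Dedekind complete space $C(K_l)$ in which $e_l=\one$. The
operator $\Phi(b)$ restricts to a Markov operator $C(K_m)\to C(K_l)$.

Let $S$ and $T$ be the restrictions belonging to two different basis
elements of degree $(l,m)$. The Riesz--Kantorovich formula
\cite[Theorem 1.18]{AB} shows that the functions
\[
Sf+T(\one-f),\qquad f\in C(K_m),\quad0\le f\le\one,
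\]
have infimum $0$ in $X$, hence in $C(K_l)$. So, for each $\delta>0$, the
open set of points at which one of them is less than $\delta$ is dense.
By Baire's theorem there is a dense set $\Omega_l\subseteq K_l$ on which
their pointwise infimum vanishes, simultaneously for all $m$ and all such
pairs $S,T$.

The restriction map $\iota_l\colon C(K_l)\to\ell_\infty(\Omega_l)$ is an
order embedding, and its range contains $\one$. Since $C(K_l)$ is
Dedekind complete, Kantorovich's extension theorem \cite[Theorem
1.32]{AB} provides a positive operator
$Q_l\colon\ell_\infty(\Omega_l)\to C(K_l)$ with $Q_l\iota_l=\id$. The
operators $\iota_l\Phi(b)Q_m$ are Markov and satisfy (i).

Let $x\in\Omega_l$, and take $f$ with $Sf(x)+T(\one-f)(x)<\delta$. The
new mean corresponding to $S$ gives mass at most $2\delta$ to
$\{f\ge1/2\}\cap\Omega_m$, and the one corresponding to $T$ gives mass at
most $2\delta$ to its complement. Intersecting finitely many such sets,
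with $\delta$ small, gives (ii).
\end{proof}

Fix such operators until part (ii) has been proved. Iterated integrals
with respect to means cannot be interchanged, and we never interchange
them. The only rule we use is
\[
\int b(x,dy)\int b'(y,dz)\,f(z)=\int (bb')(x,dz)\,f(z),
\]
where the bounded function $f$ may depend on $x$ but not on $y$. We fix a
point of $\Omega_0$ and omit it from the notation.

Let $F,G\colon\Sigma^N\to[0,1]$, and let $\omega$ be the maximum of
$\langle F,\alpha'\rangle+\langle G,\beta'\rangle$ over
$(\alpha',\beta')\in\overline\cQ$. Since $\overline\cQ$ is compact and
convex, and $F$ and $G$ are arbitrary, it suffices to prove that
\begin{equation}\label{eq:goal}
\langle F,\alpha\rangle+\langle G,\beta\rangle\le\omega.
\end{equation}

Let $\cC=\Sigma^{\Omega_5}$ be the set of all colourings of $\Omega_5$.
For $\kappa\in\cC$ and $y'\in\Omega_4$, put
\[
G_\kappa(y')=\sum_{s\in\Sigma^N}G(s)\prod_{k\in N}v_k(y',\{\kappa=s_k\}).
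\]
Each $h\in\Omega_3$ defines a pseudometric
$d_h(\kappa,\kappa')=g_{35}(h,\{\kappa\ne\kappa'\})$ on $\cC$, and two
functions with values in $[0,1]$:
\begin{align*}
U_h(\kappa^0,\dots,\kappa^n)&=\int g_{35}(h,dy)\,
 F(\kappa^0(y),\dots,\kappa^n(y)),\\
V_h(\kappa)&=\int g_{34}(h,dy')\,G_\kappa(y').
\end{align*}
The function $U_h$ is $1$-Lipschitz for $d_h$ in each variable. The
function $V_h$ is $(n+1)$-Lipschitz, because
$|G_\kappa(y')-G_{\kappa'}(y')|\le\sum_kv_k(y',\{\kappa\ne\kappa'\})$ and
$g_{34}v_k=g_{35}$.

The next lemma turns the bound for finite models into a pointwise
inequality.

\begin{lem}\label{lem:potential}
For every $h\in\Omega_3$ there are functions
$\varphi^1_h,\dots,\varphi^n_h\colon\cC\to[0,1]$, $1$-Lipschitz for
$d_h$, such that for all $\kappa^0,\dots,\kappa^n\in\cC$,
\begin{equation}\label{eq:potential}
U_h(\kappa^0,\dots,\kappa^n)+V_h(\kappa^0)\le\omega+
\sum_{k=1}^n\big(\varphi_h^k(\kappa^k)-\varphi_h^k(\kappa^0)\big).
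\end{equation}
\end{lem}
\begin{proof}
Let $Y\subseteq\cC$ be finite, and let $\rho$ be a probability measure on
$Y^N$ with marginals $\rho_0,\dots,\rho_n$.

Suppose first that $\rho$ is balanced. Let $Z$ be the finite partition of
$\Omega_5$ generated by the colourings in $Y$, and let $\theta(\kappa,z)$
be the value of $\kappa$ on $z$. The probability measure
\[
\lambda(z_0,\dots,z_n)=\int g_{34}(h,dy')\prod_kv_k(y',z_k)
\]
on $Z^N$ is balanced, with marginal $g_{35}(h,\cdot)$. The pair
$(\alpha',\beta')$ of Lemma~\ref{lem:weighted} therefore satisfies
\begin{equation}\label{eq:balanced}
\int U_h\,d\rho+\int V_h\,d\rho_0=
\langle F,\alpha'\rangle+\langle G,\beta'\rangle\le\omega.
\end{equation}

Now let $\rho$ be arbitrary. Apply Kantorovich--Rubinstein duality on the
finite pseudometric space $Y$. For each $k\ge1$ it gives a $1$-Lipschitz
function $\varphi^k$ and a coupling of $\rho_k$ with $\rho_0$ whose
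expected distance is $\int\varphi^k\,d(\rho_k-\rho_0)$. Extend
$\varphi^k$ to a $1$-Lipschitz function on $\cC$. As $d_h\le1$, we can
add a constant so that it takes values in $[0,1]$. Resampling each
coordinate $k\ge1$ by means of its coupling turns $\rho$ into a balanced
measure with marginal $\rho_0$. By \eqref{eq:balanced} and the Lipschitz
property of $U_h$,
\[
\int U_h\,d\rho+\int V_h\,d\rho_0
-\sum_{k=1}^n\int\varphi^k\,d(\rho_k-\rho_0)\le\omega.
\]

The left side is affine in the finitely supported measure $\rho$. It is
also affine and continuous in $(\varphi^1,\dots,\varphi^n)$, which ranges
over a convex set that is compact for pointwise convergence. By the
minimax theorem \cite{Fan}, one choice of $(\varphi^1,\dots,\varphi^n)$
works for all $\rho$. Taking point masses gives \eqref{eq:potential}.
\end{proof}

These functions are chosen separately for each $h$, with no continuity or
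measurability in $h$. We can integrate them nevertheless, because
Lemma~\ref{lem:means} used Dedekind completeness to extend the operators
to all bounded functions.

Fix $\eps>0$. By Lemma~\ref{lem:means}(ii) we can choose $\kappa_x\in\cC$
for each $x\in\Omega_1$, and $\kappa^0_{x'},\dots,\kappa^n_{x'}\in\cC$
for each $x'\in\Omega_2$, so that
\begin{equation}\label{eq:colours}
c_t(x,\{\kappa_x\ne t\})\le\eps,\qquad
p_s(x',\{(\kappa^k_{x'})_k\ne s\})\le\eps
\end{equation}
for all $t\in\supp\pi$ and $s\in\supp\alpha$. For a family
$\varphi=(\varphi_h)_{h\in\Omega_3}$ of functions $\cC\to[0,1]$, and
$k\in N$, write
\begin{align*}
[\varphi]&=\int g_{01}(dx)\int g_{13}(x,dh)\,\varphi_h(\kappa_x),\\
[\varphi]_k&=\int g_{02}(dx')\int g_{23}(x',dh)\,\varphi_h(\kappa^k_{x'}).
\end{align*}

\begin{lem}\label{lem:transfer}
If each $\varphi_h$ is $L$-Lipschitz for $d_h$, then
$|[\varphi]_k-[\varphi]|\le2L\eps$ for all $k\in N$.
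\end{lem}
\begin{proof}
Since $g_{02}=g_{01}u_k$ and $g_{13}=u_kg_{23}$,
\[
[\varphi]_k-[\varphi]=\int g_{01}(dx)\int u_k(x,dx')\int g_{23}(x',dh)
\big(\varphi_h(\kappa^k_{x'})-\varphi_h(\kappa_x)\big).
\]
Since $g_{23}g_{35}=g_{25}$, the absolute value of the innermost integral
is at most
\[
L\,g_{25}(x',\{\kappa^k_{x'}\ne\kappa_x\})\le
L\sum_s\alpha(s)\big(\eps+p_s(x',\{\kappa_x\ne s_k\})\big).
\]
The set $\{\kappa_x\ne s_k\}$ does not depend on $x'$. By \eqref{eq:exc},
the integral of $p_s(x',\{\kappa_x\ne s_k\})$ against $u_k(x,dx')$ is
$c_{s_k}(x,\{\kappa_x\ne s_k\})$, which is at most $\eps$.
\end{proof}

We can now prove \eqref{eq:goal}. Substitute $\kappa^k=\kappa^k_{x'}$ in
\eqref{eq:potential}, and integrate first against $g_{23}(x',dh)$ and
then against $g_{02}(dx')$. By Lemma~\ref{lem:transfer}, the right side
becomes at most $\omega+4n\eps$. By \eqref{eq:colours}, the term $U_h$
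contributes
\[
\int g_{02}(dx')\sum_s\alpha(s)\int p_s(x',dy)\,
F\big((\kappa^k_{x'}(y))_k\big)\ge\langle F,\alpha\rangle-\eps.
\]
The term $V_h$ contributes $[V]_0\ge[V]-2(n+1)\eps$. To estimate $[V]$,
note that $G_{\kappa_x}(y')\ge G(s)-\sum_kv_k(y',\{\kappa_x\ne s_k\})$
for every $s$. Using $g_{13}g_{34}=g_{14}$ and $q_sv_k=c_{s_k}$, we get
\[
[V]=\int g_{01}(dx)\sum_s\beta(s)\int q_s(x,dy')\,G_{\kappa_x}(y')
\ge\langle G,\beta\rangle-(n+1)\eps.
\]
Altogether,
$\langle F,\alpha\rangle+\langle G,\beta\rangle\le\omega+(7n+4)\eps$.
Letting $\eps\to0$ proves part (ii).

It remains to prove part (iii). If the random map exists, apply
Lemma~\ref{lem:construct}(b). For the converse, a finite model gives the
random map $(a,b)\mapsto\theta(\sigma_1^ai,\tau_1^bj)$, with $(i,j)$
uniform, whose adjacent pairs are distributed according to the statistics
of the model. The set of $(\alpha,\beta)$ realized by random maps is
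convex. It is also closed, since the probability measures on
$\Sigma^{\Z^2}$ form a weak$^*$ compact set. Hence it contains
$\overline\cQ$, and part (ii) applies. The proof of
Theorem~\ref{thm:main} is complete.

\begin{example}
Let $n=1$, and let $a$ and $b$ be permutations of $\Sigma$. Let $\alpha$
and $\beta$ be the uniform distributions on the graphs of $a$ and $b$.
A random map as in Theorem~\ref{thm:main}(iii) must satisfy
$\theta(1,1)=ab\,\theta(0,0)=ba\,\theta(0,0)$, with $\theta(0,0)$
uniform. Conversely, if $ab=ba$ we can take $\theta(i,j)=a^ib^jt$ with
$t$ uniform. Thus $A(\alpha,\beta)$ is representable exactly when $a$ and
$b$ commute. Two different transpositions of a three-element set give a
non-representable nilpotent algebra of dimension $29$.
\end{example}

\section{Nonlocal games and tilings}

In this section we encode two undecidable problems in the sets $\cQ$.

A \emph{nonlocal game} consists of finite sets of questions and answers,
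a rational probability distribution $\mu(x,y)$ on pairs of questions, and
a predicate $D(x,y,a,b)\in\{0,1\}$. Its \emph{entangled value} is the
supremum of
\[
\sum_{x,y,a,b}\mu(x,y)D(x,y,a,b)\,
\langle\psi,(A^x_a\otimes B^y_b)\psi\rangle
\]
over finite-dimensional complex Hilbert spaces $H_1$ and $H_2$, unit
vectors $\psi\in H_1\otimes H_2$, and projective measurements $(A^x_a)_a$
on $H_1$ and $(B^y_b)_b$ on $H_2$. By Naimark's dilation theorem, the
supremum does not change if we allow arbitrary families of positive
semidefinite operators summing to the identity. We use the following
result as a black box.

\begin{thm}[\cite{MIP}]\label{thm:mip}
There is an algorithm that assigns to each Turing machine $\cM$ a nonlocal
game whose entangled value is $1$ if $\cM$ halts, and is at most $1/2$
otherwise.
\end{thm}

We first pass to free groups, in a standard way. Let $\F_n$ be the free
group on $z_1,\dots,z_n$, and put $z_0=1$. For a finitely supported
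$P\colon\F_n\times\F_n\to\Q$, let
\[
\val(P)=\sup\sum_{w,w'}P(w,w')\,\langle\psi,(U(w)\otimes V(w'))\psi\rangle,
\]
where $U$ and $V$ range over the finite-dimensional real orthogonal
representations of $\F_n$, and $\psi$ over the unit vectors.

\begin{lem}\label{lem:group}
From a Turing machine $\cM$ one can compute $n$ and $P$ such that
$\val(P)=1/2$ if $\cM$ halts, and $\val(P)\le0$ otherwise.
\end{lem}
\begin{proof}
Take the game of Theorem~\ref{thm:mip}. After adding answers that always
lose, we may assume that the answer set is $\{0,1\}^m$ with $m\ge1$.
Introduce a free generator $z_{x,l}$ for each question $x$ and each
$1\le l\le m$. In the rational group algebra, with the involution
$w^*=w^{-1}$, put
\[
K^x_a=\frac{1+(-1)^{a_m}z_{x,m}}2\cdots\frac{1+(-1)^{a_1}z_{x,1}}2,
\qquad E^x_a=(K^x_a)^*K^x_a.
\]
Since $(1+z)^*(1+z)+(1-z)^*(1-z)=4$ for every group element $z$, we have
$\sum_aE^x_a=1$. So the $E^x_a$ form measurements in every unitary
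representation. Every family of projective measurements $(A^x_a)$ arises
in this way, by sending $z_{x,l}$ to $\sum_a(-1)^{a_l}A^x_a$. Let
\[
P=\sum_{x,y,a,b}\mu(x,y)D(x,y,a,b)\,E^x_a\otimes E^y_b-\tfrac12(1\otimes1).
\]
The supremum, over pairs of finite-dimensional unitary representations, of
the largest eigenvalue of the image of $P$ is the entangled value minus
$1/2$. Orthogonal representations give the same supremum: they can be
complexified, and a unitary representation is contained in the
complexification of its underlying real representation.
\end{proof}

The next step replaces vectors in a tensor product by colourings of a
product.

\begin{lem}\label{lem:functional}
From a Turing machine $\cM$ one can compute $\Sigma$, $n$ and a linear
functional $\ell$ on $\cP(\Sigma,n)$ with rational coefficients, such that
$\sup_\cQ\ell\ge1/4$ if $\cM$ halts, and $\sup_\cQ\ell\le0$ otherwise.
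\end{lem}
\begin{proof}
Take $n$ and $P$ from Lemma~\ref{lem:group}, and write
$\|P\|_1=\sum|P(w,w')|$. Let $B\subseteq\F_n$ be a ball about $1$, of
radius $r\ge1$ in the word metric, with $\supp P\subseteq B\times B$.
Choose an integer $T\ge100(1+\|P\|_1)$, and put
\[
W=\{k/T:k\in\Z,\ |k|\le T^2\},\qquad\Sigma=W^{B\times B}.
\]
For $t\in\Sigma$, let $f(t)=\sum_{w,w'}P(w,w')\,t(w,w')\,t(1,1)$.

Call $s\in\Sigma^N$ \emph{row consistent} if $s_k(w,w')=s_0(wz_k,w')$
whenever $k\in N$ and $w,wz_k,w'\in B$. Call it \emph{column consistent}
if $s_k(w,w')=s_0(w,w'z_k)$ whenever $k\in N$ and $w,w',w'z_k\in B$.
Define
\begin{align*}
\delta(\alpha,\beta)&=\alpha(\text{not row consistent})+
\beta(\text{not column consistent}),\\
\ell(\alpha,\beta)&=\langle f,\pi\rangle-2rT^2\|P\|_1\,\delta(\alpha,\beta).
\end{align*}

Suppose that $\cM$ does not halt. Take a finite model with statistics
$(\alpha,\beta)$. Let $\F_n$ act on $I$ by $z_k\mapsto\sigma_k$ and on $J$
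by $z_k\mapsto\tau_k$, and put $\xi(i,j)=\theta(i,j)(1,1)$. If $wz\in B$
is a reduced word with last letter $z=z_k^{\pm1}$, then
\[
\theta(i,j)(wz,w')=\theta(zi,j)(w,w'),
\]
provided that the row star at $(i,j)$ (if $z=z_k$) or at $(zi,j)$ (if
$z=z_k^{-1}$) is row consistent. The same holds for columns. Removing the
letters one at a time, we find that, for fixed $w,w'\in B$,
\[
\theta(i,j)(w,w')=\xi(wi,w'j)
\]
outside a set of probability at most $r\delta(\alpha,\beta)$. All the
values lie in $[-T,T]$, and so
\[
\ell(\alpha,\beta)\le\sum_{w,w'}P(w,w')\,\E\big[\xi(wi,w'j)\xi(i,j)\big]
\le\val(P)\,\E\xi^2\le0.
\]
For the second inequality, regard $\xi$ as a vector in the tensor product
of the two permutation representations.

Suppose now that $\cM$ halts. Choose $U$, $V$ and $\psi$ for which the sum
defining $\val(P)$ is at least $3/8$. Let $x$ and $y$ be independent
standard Gaussian vectors in the spaces of $U$ and $V$, and put
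$\xi(x,y)=\langle\psi,x\otimes y\rangle$. The covariance of $x\otimes y$
is the identity, whence
\[
\E\big[\xi(U(w)x,V(w')y)\,\xi(x,y)\big]=
\langle\psi,(U(w)\otimes V(w'))\psi\rangle.
\]
In particular $\E\xi^2=1$. Given $x$, the variable $\xi$ is a centred
Gaussian whose variance is a convex combination of squares of standard
Gaussians. Hence $\E\xi^4\le9$. Let $\bar\xi$ be obtained by rounding
$\xi$ to a nearest point of $W$. Then
\[
\|\xi-\bar\xi\|_2\le\frac1{2T}+\|\xi\one_{\{|\xi|>T\}}\|_2
\le\frac1{2T}+\frac3T\le\frac4T.
\]
So replacing $\xi$ by $\bar\xi$ changes each of the correlations above by
at most $12/T$.

Apply Lemma~\ref{lem:weighted} to the laws of $(U(z_k)x)_{k\in N}$ and
$(V(z_k)y)_{k\in N}$, which are balanced, and to the map
\[
\theta(x,y)=\big(\bar\xi(U(w)x,V(w')y)\big)_{w,w'\in B}.
\]
The resulting point of $\overline\cQ$ has $\delta=0$, and the value of
$\ell$ at this point is at least $3/8-12\|P\|_1/T\ge1/4$.
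\end{proof}

To pass from optimization over $\cQ$ to finitely many algebras, we need
to know that $\cQ$ has non-empty interior in an effective sense. Distances
in $\cP$ are measured in the $\ell_1$-norm.

\begin{lem}\label{lem:net}
Given $\Sigma$, $n$ and a rational $0<\eta<1$, one can compute a finite
set $E$ of rational points of $\cP$ such that every point of $\cQ$ is
within $\eta$ of a point of $E\cap\cQ$.
\end{lem}
\begin{proof}
Let $\Delta_\pi$ be the law of the constant tuple $(t,\dots,t)$, where $t$
has law $\pi$. If $(\alpha,\beta)\in\cP$ is rational, then
$(\alpha,\Delta_\pi)\in\cQ$: apply Lemma~\ref{lem:weighted} with
$Y=\Sigma$, $Z$ a singleton and $\theta(y,z)=y$. Likewise
$(\Delta_\pi,\beta)\in\cQ$. As $\cP$ has rational vertices, the injective
affine map
\[
(\alpha,\beta)\longmapsto\tfrac12(\alpha+\Delta_\pi,\beta+\Delta_\pi)
\]
sends all of $\cP$ into $\cQ$. Its image is an explicit rational polytope
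with the same affine hull as $\cP$. We can therefore compute a closed ball
of this affine hull, with rational centre $\zeta_0$ and rational radius
$0<r\le1$, that is contained in $\cQ$.

Put $\eta'=\eta/5$, and let $E$ be a finite rational $\eta'r$-net of
$\cP$. If $\zeta\in\cQ$, then by convexity $\cQ$ contains the ball with
centre $(1-\eta')\zeta+\eta'\zeta_0$ and radius $\eta'r$. This ball meets
$E$. Since $\cP$ has diameter at most $4$, all its points are within
$\eta$ of $\zeta$.
\end{proof}

Our second undecidable problem is the domino problem. By Berger's theorem
\cite{Be}, it is undecidable whether a finite set of Wang tiles tiles the
plane. The sets that fail to tile are r.e.\ by compactness, so those that
tile are not r.e. The frequencies of the tiles in a tiling are not known
in advance, whereas we have to write down $\alpha$ and $\beta$ exactly.
The symmetry of three-colourings removes this difficulty.

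\begin{lem}\label{lem:tiles}
From a finite set of Wang tiles one can compute $\Sigma$ and a rational
$(\alpha,\beta)\in\cP(\Sigma,1)$ such that the tiles tile the plane if and
only if there is a random map as in Theorem~\ref{thm:main}\textup{(iii)}.
\end{lem}
\begin{proof}
Introduce a Boolean variable for each site $z\in\Z^2$ and each tile. Impose
one clause at each site, saying that some tile is present, and one clause
for each incompatible pair of tiles at adjacent sites. This periodic
system of clauses is satisfiable exactly when there is a tiling.

Apply the usual reduction of satisfiability to three-colourability; see
\cite{GJS}. It uses a reference triangle, together with a finite gadget
for each variable and for each clause. To keep the construction local, we
put a reference triangle at every site. We force corresponding vertices
of neighbouring triangles to have equal colours by joining both of them to
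the two ends of a new edge. The result is a graph on which $\Z^2$ acts
freely, with finitely many orbits of vertices and edges, and which is
three-colourable exactly when there is a tiling.

Draw this graph periodically in the plane, with polygonal edges in general
position, and remove the crossings periodically with the crossover gadget
of \cite{GJS}. This is a plane graph with four outer terminals, whose
three-colourings induce on the terminals exactly those assignments in
which opposite terminals agree. We obtain a doubly periodic plane graph
$\Gamma$ that is three-colourable exactly when there is a tiling.

Cut the edges of $\Gamma$ in half and trace the resulting stars on a fine
grid. For some $p$, this gives a $p\Z^2$-periodic family of pairwise
disjoint, finite, connected subsets of $\Z^2$, which we call
\emph{regions}. They are indexed by the vertices of $\Gamma$, and two
regions contain adjacent sites if and only if their vertices are adjacent.
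All these steps are effective.

Let $\Sigma=(\Z/p)^2\times\{0,1,2,3\}$. Define $\alpha$ as the law of
$((z\bmod p,a),(z'\bmod p,a'))$, where $z$ is uniform in
$\{0,\dots,p-1\}^2$, $z'=z+(1,0)$, and the values $a$ and $a'$ are chosen
as follows. A site outside all regions receives the value $0$. A site in a
region receives a uniform value in $\{1,2,3\}$. If both sites lie in the
same region, then $a=a'$. If they lie in different regions, then $(a,a')$
is uniform among the six pairs of distinct colours. Define $\beta$ in the
same way with $z'=z+(0,1)$. The four marginals coincide, so
$(\alpha,\beta)\in\cP$.

Suppose that $\Gamma$ has a three-colouring. Label each site by its
residue modulo $p$ and by the colour of its region, or $0$ if it has none.
Then apply a uniformly random permutation of the three colours and an
independent translation, uniform in $\{0,\dots,p-1\}^2$. This gives the
required random map. Conversely, almost every realization of such a random
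map has all its adjacent pairs in $\supp\alpha$ or $\supp\beta$, as
appropriate. After a translation, its first component is the residue
modulo $p$. Its second component is then constant on regions and is a
three-colouring of $\Gamma$.
\end{proof}

\section{On the characterization of representable algebras}

We can now show that the representable algebras have no effective
description. The statement covers at once every notion of representability
between the most restrictive and the most liberal one.

\begin{thm}\label{thm:undec}
Let $\cS\subseteq\fN$ be a set of representable algebras.
\begin{enumerate}
\item If $\cS$ contains every matricial algebra in $\fN$, then
$\fN\setminus\cS$ is not r.e.
\item If $\cS$ contains every algebra in $\fN$ that has an isometric
representation on an $L_\infty$-space, then $\cS$ is not r.e.
\end{enumerate}
In particular, neither the set of representable algebras in $\fN$ nor its
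complement is r.e.
\end{thm}
\begin{proof}
Given a Turing machine $\cM$, compute $\Sigma$, $n$ and $\ell$ as in
Lemma~\ref{lem:functional}. Choose $\eta$ so that $\ell$ changes by at
most $1/8$ between points at distance at most $\eta$. Compute $E$ as in
Lemma~\ref{lem:net}, and put $E_+=\{\zeta\in E:\ell(\zeta)>0\}$.

If $\cM$ halts, then $\ell>1/8$ at some point of $\cQ$, so $E_+$ meets
$\cQ$. By Theorem~\ref{thm:main}(i), one of the algebras $A(\zeta)$,
$\zeta\in E_+$, is matricial. If $\cM$ does not halt, then $E_+$ is
disjoint from $\overline\cQ$. By Theorem~\ref{thm:main}(ii), none of these
algebras is representable. Thus, under the hypothesis of (i), $\cM$ fails
to halt if and only if the finitely many algebras $A(\zeta)$,
$\zeta\in E_+$, all belong to $\fN\setminus\cS$. If this set were r.e., the
non-halting machines would be r.e., which is false.

Under the hypothesis of (ii), Lemma~\ref{lem:tiles} and
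Theorem~\ref{thm:main}(iii) show that a set of Wang tiles tiles the plane
if and only if the associated algebra belongs to $\cS$. So $\cS$ is not
r.e.
\end{proof}

To speak of axioms, we use the first-order language with two sorts. The
scalars have the operations and the order of the real field. The vectors
have addition, scalar multiplication, the product, the lattice operations
and the norm. Sentences may contain arbitrary alternations of quantifiers
over both sorts.

\begin{cor}\label{cor:axioms}
Let $\mathcal T$ be an r.e.\ set of sentences that hold in every matricial
Banach lattice algebra. Then there is a finite-dimensional nilpotent
Banach lattice algebra that satisfies $\mathcal T$ and has no faithful
representation on any Dedekind complete vector lattice. In particular, the
representable Banach lattice algebras have no r.e.\ axiomatization.
\end{cor}
\begin{proof}
For $A\in\fN$, a sentence about $A$ translates effectively, by taking
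coordinates, into a sentence about the real field. Its truth can therefore
be decided \cite{Ta}. Hence the algebras in $\fN$ that violate some member
of $\mathcal T$ form an r.e.\ set. Its complement $\cS$ in $\fN$ contains
all the matricial algebras in $\fN$. By Theorem~\ref{thm:undec}(i), $\cS$
cannot consist of representable algebras only.
\end{proof}

The first-order form of the axioms is not essential. The same proof applies
to any necessary condition whose failure, for a rational algebra, can
always be detected by a finite computation. For instance, if ZFC is
consistent, then some algebra in $\fN$ is not representable although ZFC
does not prove this. Indeed, the algebras in $\fN$ that are provably
non-representable form an r.e.\ set. This set contains no matricial
algebra, since being matricial is an r.e.\ property and so is provable
whenever it holds.

Finite-dimensional algebras may also need infinite-dimensional spaces.

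\begin{cor}
Some algebra in $\fN$ is representable, but has no faithful representation
on a finite-dimensional vector lattice.
\end{cor}
\begin{proof}
A finite-dimensional Dedekind complete vector lattice is $\R^d$ with the
coordinatewise order. For each $d$, the existence of a faithful
representation on $\R^d$ is decidable \cite{Ta}. So the algebras in $\fN$
that have one for some $d$ form an r.e.\ set. By Theorem~\ref{thm:undec},
the representable ones do not.
\end{proof}

\begin{rem}
The results of this section also hold for unital algebras and unital
representations, with the algebras in $\fN$ replaced by their
unitizations. Order $\R e\oplus A(\alpha,\beta)$ coordinatewise, and give
it the norm $|\lambda|+\|a\|$. The operators constructed in
Lemma~\ref{lem:construct} are strictly block triangular, hence disjoint
from the identity. So sending $e$ to $\id_X$ extends that representation
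to an isometric unital one. Conversely, every faithful representation of
the unitization, unital or not, restricts to a faithful representation of
$A(\alpha,\beta)$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AB} C. D. Aliprantis and O. Burkinshaw, \emph{Positive
operators}, Springer, Dordrecht, 2006.

\bibitem{AGH} J. Arulseelan, I. Goldbring and B. Hart, \emph{The
undecidability of having the QWEP}, J. Operator Theory \textbf{92} (2024),
349--362.

\bibitem{Be} R. Berger, \emph{The undecidability of the domino problem},
Mem. Amer. Math. Soc. \textbf{66} (1966).

\bibitem{Fan} K. Fan, \emph{Minimax theorems}, Proc. Nat. Acad. Sci.
U.S.A. \textbf{39} (1953), 42--47.

\bibitem{FKN} U. Feige, J. Kilian and M. Naor, \emph{A minimal model for
secure computation}, Proc. 26th ACM Symposium on Theory of Computing
(1994), 554--563.

\bibitem{GJS} M. R. Garey, D. S. Johnson and L. Stockmeyer, \emph{Some
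simplified NP-complete graph problems}, Theoret. Comput. Sci. \textbf{1}
(1976), 237--267.

\bibitem{GH} I. Goldbring and B. Hart, \emph{The universal theory of the
hyperfinite $\mathrm{II}_1$ factor is not computable}, arXiv:2006.05629.

\bibitem{GMW} O. Goldreich, S. Micali and A. Wigderson, \emph{Proofs that
yield nothing but their validity or all languages in NP have
zero-knowledge proof systems}, J. ACM \textbf{38} (1991), 691--729.

\bibitem{GKLS} S. Goldstein, T. Kuna, J. L. Lebowitz and E. R. Speer,
\emph{Translation invariant extensions of finite volume measures},
arXiv:1508.04448.

\bibitem{HH} R. Hirsch and I. Hodkinson, \emph{Representability is not
decidable for finite relation algebras}, Trans. Amer. Math. Soc.
\textbf{353} (2001), 1403--1425.

\bibitem{MIP} Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen,
$\mathrm{MIP}^*=\mathrm{RE}$, arXiv:2001.04383.

\bibitem{Ly} R. C. Lyndon, \emph{The representation of relation algebras,
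II}, Ann. of Math. (2) \textbf{63} (1956), 294--307.

\bibitem{ML} D. Mu\~noz-Lahoz, \emph{Wickstead's conjecture on positive
projections and non-representable Banach lattice algebras},
arXiv:2604.14697.

\bibitem{Pi} M. Pivato, \emph{Building a stationary stochastic process
from a finite-dimensional marginal}, arXiv:math/0108081.

\bibitem{Ta} A. Tarski, \emph{A decision method for elementary algebra and
geometry}, 2nd ed., University of California Press, Berkeley, 1951.

\bibitem{Wq} A. W. Wickstead, \emph{Banach lattice algebras: some
questions, but very few answers}, Positivity \textbf{21} (2017), 803--815.

\bibitem{Wo} A. W. Wickstead, \emph{Ordered Banach algebras and
multi-norms: some open problems}, Positivity \textbf{21} (2017), 817--823.

\bibitem{Wt} A. W. Wickstead, \emph{Two dimensional unital Riesz algebras,
their representations and norms}, Positivity \textbf{21} (2017), 787--801.

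\end{thebibliography}

\end{document}
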